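\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mrL}{\mathrm{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{On the conjugacy problem in full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjugacy in the full group of an ergodic measure-preserving transformation is shown to be a Borel equivalence relation, which answers a question of Le Ma\^itre. The relation is $F_{\sigma\delta}$, its restriction to the ergodic elements is $F_\sigma$, and neither bound can be improved. The two upper bounds hold for actions of any countable group inside the full group of any countable nonsingular equivalence relation. It is also proved that the copies of a fixed ergodic transformation with prescribed orbits cannot be classified by countable structures up to conjugacy in the full group. For Bernoulli shifts, this gives a strong negative answer to a question of Thouvenot.
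\end{abstract}

\maketitle

Deciding when two measure-preserving transformations are isomorphic amounts to understanding conjugacy in the group $\Aut(X,\mu)$ of a standard probability space. Complete answers are known for special classes, notably for ergodic systems with discrete spectrum \cite{HvN} and for Bernoulli shifts \cite{Orn}. No comparable answer exists in general. Hjorth \cite{Hj01} showed that the isomorphism relation is not Borel, and Foreman and Weiss \cite{FW} ruled out a classification of ergodic transformations by countable structures. Foreman, Rudolph and Weiss \cite{FRW} then proved that isomorphism is not Borel even for ergodic transformations.

Now fix an ergodic transformation $T_0$ of a non-atomic space. Its \emph{full group} $[T_0]$ consists of the automorphisms which move almost every point within its $T_0$-orbit. By Dye's theorem \cite{Dye}, every ergodic transformation of such a space is isomorphic to an element of $[T_0]$ having the same orbits as $T_0$. The full group therefore carries a finer version of the isomorphism problem. The problem list \cite[Section 4.2]{List} contains the following questions about it.
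\begin{itemize}
\item Definability (Le Ma\^itre): Is conjugacy in $[T_0]$ a Borel relation? If not, is it Borel on the ergodic elements?
\item Comparison (Le Ma\^itre): Is conjugacy in $\Aut(X,\mu)$ Borel reducible to conjugacy in $[T_0]$?
\item Rigidity (Thouvenot): Are two Bernoulli shifts of equal entropy which have the same orbits as $T_0$ conjugate in $[T_0]$?
\end{itemize}
Turbulence of the conjugacy action of $[T_0]$ is studied in \cite[Section 5]{Kec10}, and Peng \cite{Peng} recently answered the second question in the negative. To our knowledge, the other two have not been answered in the literature.

We show that conjugacy in $[T_0]$ is Borel and determine its exact level in the Borel hierarchy, both with and without ergodicity. The proof replaces the search for a conjugating transformation by a search in a compact convex set of kernels. This only produces conjugacies between invariant pieces of the two systems. One piece is enough for ergodic systems, while in the non-ergodic case the pieces have to be assembled. Neither step needs hyperfiniteness or an invariant measure. We then show that Thouvenot's question has a negative answer for every ergodic isomorphism type, and that no countable structure can serve as the missing invariant.

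The closest earlier definability results concern operators. Hjorth and T\"ornquist \cite{HT} proved that conjugacy of unitary representations is $F_{\sigma\delta}$, and Speelman and Vaes \cite{SV} showed that unitary conjugacy of Cartan subalgebras is Borel. Two of our tools are also borrowed. Extracting an intertwiner from an almost invariant graph is a familiar device in rigidity theory, see, e.g., \cite{Hj05} and \cite{Popa}, and the exhaustion argument adapts ideas from Tarski's cardinal algebras \cite{Tar}.

Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:partial} develops partial intertwiners, from which the upper bounds are derived in Section \ref{sec:def}. In Section \ref{sec:real}, we realize known equivalence relations inside the conjugacy problem and collect the answers in Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

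\subsection{Notation}
We write $\N=\{1,2,\dots\}$. Throughout, $(X,\mu)$ is a standard probability space and $R\subset X\times X$ is a Borel equivalence relation with countable classes. We assume that $R$ is \emph{nonsingular}, i.e., that the $R$-saturation of a null set is null. Countably many statements which hold almost everywhere can thus be made to hold everywhere by discarding a saturated null set, and we do so without comment.

The \emph{full group} $[R]$ consists of the Borel bijections of $X$ whose graph lies in $R$, identified if they agree almost everywhere. It is a Polish group in the topology of the metric
\[
 d(S,T):=\mu\{x\mid Sx\neq Tx\}.
\]
We call $R$ \emph{measure-preserving} if every element of $[R]$ preserves $\mu$. In that case $d$ is bi-invariant. The group $[T_0]$ is the full group of the orbit relation of $T_0$.

For a countable group $\Gamma$, the set $\Hom(\Gamma,[R])$ of homomorphisms carries the topology of pointwise convergence, and its elements are called \emph{actions}. An action is \emph{ergodic} if every invariant Borel set is null or conull. Two actions $\alpha$ and $\beta$ are \emph{conjugate}, written $\alpha\sim\beta$, if some $\varphi\in[R]$ satisfies $\varphi\alpha(\gamma)=\beta(\gamma)\varphi$ for all $\gamma\in\Gamma$. For $\Gamma=\Z$, this is conjugacy in the group $[R]$.

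By the Feldman--Moore theorem \cite{FM}, $R$ is the union of the graphs of a sequence $(g_n)$ in $[R]$. Fix a countable algebra generating the Borel sets. Let $\Phi$ be the countable set of maps $X\to X$ which coincide with some $g_n$ on each member of a finite partition from this algebra. Every Borel map $X\to X$ with graph in $R$ agrees with an element of $\Phi$ outside a set of arbitrarily small measure.

Finally, $R$ carries the $\sigma$-finite measures
\[
 \nu(W):=\int_X\#\{y\mid(x,y)\in W\}\,\mathrm{d}\mu(x),\qquad
 \nu'(W):=\int_X\#\{x\mid(x,y)\in W\}\,\mathrm{d}\mu(y).
\]
They have the same null sets, and $S\times T$ is a nonsingular automorphism of $(R,\nu)$ for all $S,T\in[R]$. If $R$ is measure-preserving, then $\nu=\nu'$ and $S\times T$ preserves $\nu$, see \cite{FM}.

\subsection{Borel reducibility}
A \emph{reduction} of an equivalence relation $E$ to an equivalence relation $F$ is a map $f$ such that $x\,E\,y$ holds if and only if $f(x)\,F\,f(y)$. A relation is \emph{classifiable by countable structures} if it has a Borel reduction to isomorphism of countable structures in a countable language.

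We identify $2^\N$ with the power set of $\N$ and use the relations
\[
 a\,E_0\,b\iff a\triangle b\text{ is finite},\qquad
 a\,E_2\,b\iff\sum_{n\in a\triangle b}\frac1n<\infty.
\]
On $(2^\N)^\N$, we write $(a_n)\,E_3\,(b_n)$ if $a_n\,E_0\,b_n$ for every $n$. The following facts are known.

\begin{theorem}\label{thm:facts}\leavevmode
\begin{enumerate}[(i)]
\item $E_2$ is not classifiable by countable structures.
\item The $E_0$-class of $\emptyset$ is not $G_\delta$. The $E_3$-class of $(\emptyset,\emptyset,\dots)$ is $\mathbf{\Pi}^0_3$-complete and hence not $G_{\delta\sigma}$.
\item $E_3$ is not Borel reducible to any $F_\sigma$ equivalence relation on a Polish space.
\end{enumerate}
\end{theorem}

For (i) see \cite[Chapter 3]{Hj00}, and for (ii) see \cite[Section 23.A]{Kec95}. Concerning (iii), $E_3$ is induced by a continuous action of a closed subgroup of $S_\infty$. If such a relation reduces to an $F_\sigma$ relation, then it reduces to a countable Borel equivalence relation \cite{HK96}, and $E_3$ does not \cite{HK01}.

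\section{Partial intertwiners}\label{sec:partial}

Conjugacy of non-ergodic actions is best approached one invariant piece at a time. This leads to the following notion.

\begin{definition}
Let $\alpha,\beta\in\Hom(\Gamma,[R])$. A \emph{partial intertwiner} from $\alpha$ to $\beta$ is an injective Borel map $\psi\colon A\to X$ with graph in $R$ such that $A$ is $\alpha$-invariant and $\psi\alpha(\gamma)=\beta(\gamma)\psi$ on $A$ for all $\gamma\in\Gamma$.
\end{definition}

\subsection{Exhaustion}
We first consider a single action. For invariant Borel sets $A$ and $B$, an \emph{embedding} of $A$ into $B$ is a partial intertwiner from this action to itself with domain $A$ and range in $B$. We say that $B$ \emph{absorbs} $A$ if there are infinitely many embeddings of $A$ into $B$ with pairwise disjoint ranges. The empty set is regarded as absorbed.

\begin{lemma}\label{lem:absorb}
Let $C,D_1,D_2,\dots$ be pairwise disjoint invariant sets. If $C$ embeds into $B$ and $B$ absorbs every $D_n$, then $C\cup\bigcup_nD_n$ embeds into $B$.
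\end{lemma}

\begin{proof}
Suppose that $B$ absorbs a set $D$ by means of embeddings $\iota_0,\iota_1,\dots$. Define $\sigma\colon B\to B$ as $\iota_{j+1}\iota_j^{-1}$ on $\iota_j(D)$ and as the identity elsewhere. Then
\begin{equation}\label{eq:room}
 \sigma\colon B\to B\quad\text{and}\quad\iota_0\colon D\to B
 \quad\text{are embeddings with disjoint ranges.}
\end{equation}
Let $(\sigma_n,\kappa_n)$ be such a pair for $D_n$, and let $n_1,n_2,\dots$ list every natural number infinitely often. The embeddings
\[
 \sigma_{n_1}\cdots\sigma_{n_{l-1}}\kappa_{n_l}\colon D_{n_l}\to B,\qquad l\in\N,
\]
have pairwise disjoint ranges. Indeed, the $l$th range misses $\sigma_{n_1}\cdots\sigma_{n_l}(B)$, which contains all later ranges. For each $j$, the maps belonging to the $j$th occurrences of the numbers $n$ combine to an embedding of $D:=\bigcup_nD_n$. Hence $B$ absorbs $D$.

Now take $\sigma$ and $\iota_0$ as in \eqref{eq:room} for this $D$, and let $\chi$ embed $C$ into $B$. The required embedding is $\sigma\chi$ on $C$ and $\iota_0$ on $D$.
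\end{proof}

\begin{lemma}\label{lem:union}
Let $A_1\subset A_2\subset\cdots$ be invariant sets, each of which embeds into $B$. Then $\bigcup_nA_n$ embeds into $B$.
\end{lemma}

\begin{proof}
Put $A_0=C_0=\emptyset$. We split each difference $A_n\setminus A_{n-1}$ into two invariant sets. One of them, $D_n$, is absorbed by $B$, and the other is added to $C_{n-1}$ to form $C_n$. Along the way we construct embeddings $\chi_n\colon C_n\to B$ extending one another.

Suppose that $C:=C_{n-1}\subset A_{n-1}$ and $\chi:=\chi_{n-1}$ are given. Put $E:=A_n\setminus A_{n-1}$ and choose an embedding $\psi\colon A_n\to B$. Define $\vartheta x:=\chi^{-1}\psi x$ for those $x\in C\cup E$ which satisfy $\psi x\in\chi(C)$. The map $\vartheta$ is injective and takes values in $C$, which is disjoint from $E$. Therefore,
\begin{equation}\label{eq:inj}
 \vartheta^jx=\vartheta^{j'}x'\text{ with }x,x'\in E\text{ and }j,j'\geq0
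 \quad\text{implies}\quad j=j'\text{ and }x=x'.
\end{equation}

Let $D_n$ consist of the points of $E$ at which all iterates of $\vartheta$ are defined. By \eqref{eq:inj}, the embeddings $\psi\vartheta^j|_{D_n}$ have pairwise disjoint ranges, so $B$ absorbs $D_n$. For $x\in E\setminus D_n$, let $j(x)\geq0$ be maximal such that $\vartheta^{j(x)}x$ is defined, and set
\[
 \chi_n(x):=\psi\bigl(\vartheta^{j(x)}x\bigr)\in B\setminus\chi(C).
\]
The function $j$ is Borel and invariant. By \eqref{eq:inj}, this formula thus extends $\chi$ to an embedding of $C_n:=C\cup(E\setminus D_n)$.

The maps $\chi_n$ together embed $\bigcup_nC_n$ into $B$, and Lemma \ref{lem:absorb} completes the proof.
\end{proof}

Returning to two actions, we write $\alpha\preceq\beta$ if there are partial intertwiners from $\alpha$ to $\beta$ whose domains have measure arbitrarily close to $1$.

\begin{proposition}\label{prop:sb}
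Two actions $\alpha$ and $\beta$ are conjugate if and only if $\alpha\preceq\beta$ and $\beta\preceq\alpha$.
\end{proposition}

\begin{proof}
Necessity is clear. Suppose that $\alpha\preceq\beta$ and choose partial intertwiners with domains $A_n'$ of measure at least $1-2^{-n}$. The sets $A_n:=\bigcap_{m\geq n}A_m'$ are $\alpha$-invariant and increase to a conull set.

Equip $X\times\{0,1\}$ with the product of $\mu$ and the uniform measure, and declare $(x,i)$ and $(y,j)$ equivalent if $(x,y)\in R$. Let $\Gamma$ act by $\alpha$ on the first copy of $X$ and by $\beta$ on the second. Each $A_n\times\{0\}$ embeds into $X\times\{1\}$. Lemma \ref{lem:union} therefore yields a partial intertwiner $\psi$ from $\alpha$ to $\beta$ with domain $X$.

If also $\beta\preceq\alpha$, we obtain such a map $\chi$ in the opposite direction. The set
\[
 Z:=\bigcup_{n\geq0}(\chi\psi)^n\bigl(X\setminus\chi(X)\bigr)
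\]
is Borel and $\alpha$-invariant. As in the Schr\"oder--Bernstein theorem, the map equal to $\psi$ on $Z$ and to $\chi^{-1}$ outside $Z$ is a bijection of $X$. It belongs to $[R]$ and conjugates $\alpha$ to $\beta$.
\end{proof}

\subsection{Invariant kernels}
To take limits of partial intertwiners, we place their graphs in a compact set.

\begin{definition}
Let $\mathcal K$ be the set of all $k\in\mrL^\infty(R,\nu)$ with $k\geq0$ such that
\[
 \sum_{y}k(x,y)\leq1\ \text{ for almost all }x,\qquad
 \sum_{x}k(x,y)\leq1\ \text{ for almost all }y.
\]
We call $k\in\mathcal K$ \emph{$(\alpha,\beta)$-invariant} if $k\circ(\alpha(\gamma)\times\beta(\gamma))=k$ for all $\gamma\in\Gamma$.
\end{definition}

\begin{remark}\label{rem:compact}
The two inequalities say that
\[
 \int_{R\cap(A\times X)}k\,\mathrm{d}\nu\leq\mu(A)
 \quad\text{and}\quad
 \int_{R\cap(X\times A)}k\,\mathrm{d}\nu'\leq\mu(A)
\]
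for all Borel sets $A$. For $k\geq0$, each integral is a supremum of weak$^*$-continuous functionals. So $\mathcal K$ is a convex, weak$^*$-closed subset of the unit ball. As $\mrL^1(R,\nu)$ is separable, $\mathcal K$ is weak$^*$-compact and metrizable.
\end{remark}

The indicator function of the graph of a partial intertwiner is an invariant element of $\mathcal K$. There is the following converse.

\begin{lemma}\label{lem:level}
Let $k\in\mathcal K$ be $(\alpha,\beta)$-invariant, and let $\varphi\colon X\to X$ be a Borel map with graph in $R$ such that
\[
 \int_Xk(x,\varphi x)\,\mathrm{d}\mu(x)\geq1-\varepsilon.
\]
Then some partial intertwiner from $\alpha$ to $\beta$ agrees with $\varphi$ on a set of measure at least $1-2\varepsilon$.
\end{lemma}

\begin{proof}
The set $\{k>\frac12\}$ has at most one point in each row and in each column, so it is the graph of an injective Borel map $\psi$. This graph is invariant under all $\alpha(\gamma)\times\beta(\gamma)$, which means that $\psi$ is a partial intertwiner. By Markov's inequality for the function $1-k(x,\varphi x)$, the set where $k(x,\varphi x)\leq\frac12$ has measure at most $2\varepsilon$.
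\end{proof}

For $\varphi\in\Phi$ and $\varepsilon>0$, let $\mathcal C(\varphi,\varepsilon)$ be the set of pairs $(\alpha,\beta)$ for which some partial intertwiner from $\alpha$ to $\beta$ agrees with $\varphi$ on a set of measure at least $1-\varepsilon$.

\begin{proposition}\label{prop:closure}
The closure of $\mathcal C(\varphi,\varepsilon)$ is contained in $\mathcal C(\varphi,2\varepsilon)$.
\end{proposition}

\begin{proof}
Let $(\alpha_i,\beta_i)\in\mathcal C(\varphi,\varepsilon)$ converge to $(\alpha,\beta)$, and let $k_i$ be the indicator function of the graph of a corresponding partial intertwiner. By Remark \ref{rem:compact}, we may assume that $k_i\to k\in\mathcal K$ in the weak$^*$ topology. The graph of $\varphi$ has $\nu$-measure $1$, so $\int k(x,\varphi x)\,\mathrm{d}\mu(x)\geq1-\varepsilon$. By Lemma \ref{lem:level}, it remains to show that $k$ is $(\alpha,\beta)$-invariant.

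Fix $\gamma\in\Gamma$ and let $U$ denote composition with $\alpha(\gamma)\times\beta(\gamma)$. This map is nonsingular, so $U$ is weak$^*$-continuous. Since $k_i$ is $(\alpha_i,\beta_i)$-invariant, we have $Uk_i=k_i$ outside
\[
 N_i:=\{(x,y)\in R\mid\alpha_i(\gamma)x\neq\alpha(\gamma)x\ \text{ or }\ \beta_i(\gamma)y\neq\beta(\gamma)y\}.
\]
For $h\in\mrL^1(R,\nu)$, both marginals of the finite measure $|h|\nu$ are absolutely continuous with respect to $\mu$. Consequently,
\[
 \Bigl|\int_R(Uk_i-k_i)h\,\mathrm{d}\nu\Bigr|\leq\int_{N_i}|h|\,\mathrm{d}\nu\longrightarrow0,
\]
and so $Uk=k$.
\end{proof}

\section{Definability}\label{sec:def}

We can now describe conjugacy without quantifying over the full group.

\begin{theorem}\label{thm:borel}
Let $R$ be a countable nonsingular equivalence relation and $\Gamma$ a countable group. Then conjugacy is an $F_{\sigma\delta}$ subset of $\Hom(\Gamma,[R])^2$. Its restriction to the ergodic actions is relatively $F_\sigma$.
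\end{theorem}

\begin{proof}
For $n\in\N$, consider the $F_\sigma$ set
\[
 \mathcal F_n:=\bigcup_{\varphi\in\Phi}\overline{\mathcal C(\varphi,1/n)}.
\]
If $\alpha\sim\beta$, then approximating a conjugating map and its inverse by elements of $\Phi$ shows that $(\alpha,\beta)$ and $(\beta,\alpha)$ lie in every $\mathcal F_n$. Conversely, if $(\alpha,\beta)\in\mathcal F_n$, Proposition \ref{prop:closure} provides a partial intertwiner whose domain has measure at least $1-2/n$. By Proposition \ref{prop:sb},
\[
 \alpha\sim\beta\iff(\alpha,\beta)\in\mathcal F_n\text{ and }(\beta,\alpha)\in\mathcal F_n\text{ for all }n\in\N.
\]
This is an $F_{\sigma\delta}$ condition.

Now let $\alpha$ and $\beta$ be ergodic with $(\alpha,\beta)\in\mathcal F_4$. Then there is a partial intertwiner whose domain is not null. By nonsingularity, its range is not null either. Both sets are invariant and hence conull. So for ergodic actions, $\alpha\sim\beta$ is equivalent to $(\alpha,\beta)\in\mathcal F_4$.
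\end{proof}

\subsection{Invariant measures}
In the presence of an invariant measure, conjugacy can be read off from a single number.

\begin{corollary}\label{cor:metric}
Let $R$ be measure-preserving and put
\[
 \delta(\alpha,\beta):=\inf_{\varphi\in[R]}\ \sup_{\gamma\in\Gamma}\ d\bigl(\varphi\alpha(\gamma),\beta(\gamma)\varphi\bigr).
\]
Then $\alpha\sim\beta$ if and only if $\delta(\alpha,\beta)=0$. If $\alpha$ and $\beta$ are ergodic, then $\delta(\alpha,\beta)<\frac12$ already implies $\alpha\sim\beta$.
\end{corollary}

\begin{proof}
Suppose that the supremum is at most $\varepsilon$ for some $\varphi$. Let $k_\gamma\in\mrL^2(R,\nu)$ be the indicator function of the graph of $\beta(\gamma)\varphi\alpha(\gamma)^{-1}$. Then $\int k_\gamma(x,\varphi x)\,\mathrm{d}\mu(x)\geq1-\varepsilon$, and this inequality persists on the closed convex hull of the $k_\gamma$.

This hull lies in $\mathcal K$ and is preserved by the unitary operators induced by the maps $\alpha(\gamma)\times\beta(\gamma)$. Its unique element of minimal norm is therefore $(\alpha,\beta)$-invariant. Lemma \ref{lem:level} gives a partial intertwiner whose domain has measure at least $1-2\varepsilon$.

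As $\delta$ is symmetric, the first assertion follows from Proposition \ref{prop:sb}. The second follows as in the last paragraph of the previous proof.
\end{proof}

\section{Realization and Optimality}\label{sec:real}

From now on, $X=\{0,1\}^\N$ with the uniform product measure, and $R_0$ is the relation of eventual agreement. By Dye's theorem \cite{Dye}, every ergodic measure-preserving automorphism of a non-atomic standard probability space is isomorphic to some $T\in[R_0]$ whose orbits are the $R_0$-classes. We fix such a $T$.

Call an element of $[R_0]$ \emph{finitary} if, for some $m$, it applies a permutation of $\{0,1\}^m$ to the first $m$ coordinates and leaves the others unchanged. The finitary elements are dense in $[R_0]$, see \cite[Section 3]{Kec10}. We enumerate them as $\varphi_1,\varphi_2,\dots$.

\begin{lemma}\label{lem:powers}
Let $\psi\in[R_0]$ and $\eta>0$. If $d(\psi,T^j)>\eta$ for all $j\in\Z$, then $d(\psi T^k\psi^{-1},T^k)>\eta$ for some $k\in\N$.
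\end{lemma}

\begin{proof}
The sets $M_j:=\{x\mid\psi x=T^jx\}$ partition $X$ and have measure less than $1-\eta$. The equation $\psi T^kx=T^k\psi x$ holds precisely if $x$ and $T^kx$ lie in the same $M_j$. By the mean ergodic theorem and dominated convergence,
\[
 \lim_{K\to\infty}\frac1K\sum_{k=1}^K\mu\{\psi T^k=T^k\psi\}=\sum_{j\in\Z}\mu(M_j)^2<1-\eta.\qedhere
\]
\end{proof}

\begin{construction}\label{con}
Choose $\ell_n\in\N$ such that $p_n:=2^{1-\ell_n}$ satisfies $\frac1{2n}<p_n\leq\frac1n$. We will select intervals $I_1<I_2<\cdots$ in $\N$ with $|I_n|=\ell_n$. Let $\tau_n\in[R_0]$ exchange the words $0\cdots0$ and $1\cdots1$ on $I_n$ and do nothing else. The supports of the $\tau_n$ are independent and have measures $p_n$.

For $a\subset\N$, let $\theta_a$ apply all $\tau_n$ with $n\in a$ simultaneously. This is a measure-preserving involution which preserves $R_0$, and $\theta_a\theta_b=\theta_{a\triangle b}$. In particular, conjugation by $\theta_a$ is an isometric automorphism of $[R_0]$.

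Starting with $I_1=\{1\}$, we alternately choose the intervals and integers $K_1\leq K_2\leq\cdots$ as follows.
\begin{enumerate}[(i)]
\item Given $I_1,\dots,I_N$, consider the finitely many elements $\psi=\theta_b\varphi_j$ with $b\subset\{1,\dots,N\}$ and $j\leq N$. By Lemma \ref{lem:powers}, we can take $K_N$ so large that, for each of them,
\[
 \max_{1\leq k\leq K_N}d(\psi T^k\psi^{-1},T^k)\leq\tfrac1{10}
 \quad\text{implies}\quad
 d(\psi,T^m)\leq\tfrac1{10}\text{ for some }m\in\Z.
\]
\item Given $K_N$, we place $I_{N+1}$ so far to the right that
\[
 d(\tau_{N+1}T^k\tau_{N+1},T^k)<2^{-N-1}\quad\text{for }1\leq k\leq K_N.
\]
This is possible because each $T^k$ can be approximated by a finitary element, which commutes with $\tau_{N+1}$ once $I_{N+1}$ is far enough out.
\end{enumerate}
Finally, we put $T_a:=\theta_aT\theta_a$. Every $T_a$ is isomorphic to $T$ and has the same orbits as $T$.
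\end{construction}

\begin{proposition}\label{prop:E2}
The map $a\mapsto T_a$ is a continuous reduction of $E_2$ to conjugacy in $[R_0]$.
\end{proposition}

\begin{proof}
For finitary $S$, the map $a\mapsto\theta_aS\theta_a$ is locally constant. By uniform approximation, it is continuous for every $S\in[R_0]$. Together with (ii) and the bi-invariance of $d$, this also yields
\begin{equation}\label{eq:tail}
 d(\theta_bT^k\theta_b,T^k)\leq2^{-N}
 \quad\text{for }b\subset\{N+1,N+2,\dots\}\text{ and }1\leq k\leq K_N.
\end{equation}

Conjugation by $\theta_b$ takes the pair $(T_a,T_b)$ to $(T_{a\triangle b},T)$. It therefore suffices to prove that $T_a\sim T$ if and only if $\sum_{n\in a}p_n<\infty$. If the sum is finite, the Borel--Cantelli lemma shows that $\theta_a\in[R_0]$, and so $T_a\sim T$.

Conversely, let $T_a=\varphi T\varphi^{-1}$ with $\varphi\in[R_0]$, and choose $j$ with $d(\varphi,\varphi_j)<\frac1{40}$. For $N\geq N_0:=\max\{j,5\}$, put
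\[
 \rho_N:=\theta_{a\cap[1,N]},\qquad\psi_N:=\rho_N\varphi_j.
\]
With $b=a\cap(N,\infty)$ we have $(\rho_N\varphi)T^k(\rho_N\varphi)^{-1}=\theta_bT^k\theta_b$. So \eqref{eq:tail} gives
\[
 d(\psi_NT^k\psi_N^{-1},T^k)\leq2d(\varphi,\varphi_j)+2^{-N}<\tfrac1{10}
 \quad\text{for }1\leq k\leq K_N.
\]
By (i), there is an $m_N\in\Z$ with $d(\psi_N,T^{m_N})\leq\frac1{10}$. Since $d(\psi_N,\psi_{N+1})\leq p_{N+1}\leq\frac12$, we get $d(T^{m_N},T^{m_{N+1}})<1$. Distinct powers of $T$ have distance $1$, so $m_N$ does not depend on $N$. For all $N>N_0$, independence now yields
\[
 1-\prod_{n\in a\cap(N_0,N]}(1-p_n)=d(\rho_{N_0},\rho_N)=d(\psi_{N_0},\psi_N)\leq\tfrac15.
\]
The products stay bounded away from $0$, and hence $\sum_{n\in a}p_n<\infty$.
\end{proof}

A non-ergodic transformation can carry a separate copy of this family on each of its ergodic components.

\begin{corollary}\label{cor:E3}
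There are continuous reductions of $E_0$ to conjugacy of ergodic elements of $[R_0]$ and of $E_3$ to conjugacy in $[R_0]$.
\end{corollary}

\begin{proof}
Partition $\N$ into finite intervals $J_1,J_2,\dots$ with $\sum_{n\in J_i}\frac1n\geq1$. The map $c\mapsto c^*:=\bigcup_{i\in c}J_i$ is a continuous reduction of $E_0$ to $E_2$. Hence $c\mapsto T_{c^*}$ proves the first assertion.

For the second, let $X_n$ be the set of sequences whose first $1$ is in position $n$. Deleting the first $n$ coordinates identifies $X_n$, with its normalized measure and the restriction of $R_0$, with $(X,\mu,R_0)$. For $\mathbf c=(c_n)\in(2^\N)^\N$, let $S_{\mathbf c}\in[R_0]$ act on $X_n$ as $T_{c_n^*}$. This depends continuously on $\mathbf c$, since
\[
 d(S_{\mathbf c},S_{\mathbf e})=\sum_{n\in\N}2^{-n}d(T_{c_n^*},T_{e_n^*}).
\]
The ergodic components of $S_{\mathbf c}$ are the sets $X_n$. Their measures $2^{-n}$ are distinct, so a conjugacy between $S_{\mathbf c}$ and $S_{\mathbf e}$ must preserve each of them. Conversely, conjugacies on the individual $X_n$ combine to an element of $[R_0]$. Thus $S_{\mathbf c}\sim S_{\mathbf e}$ if and only if $c_n\,E_0\,e_n$ for all $n$.
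\end{proof}

The three questions from the beginning of the article are answered by the following theorem.

\begin{theorem}\label{thm:main}
Let $T_0$ be an ergodic measure-preserving automorphism of a non-atomic standard probability space.
\begin{enumerate}[(a)]
\item {\normalfont(Definability)} Conjugacy in $[T_0]$ is Borel. It is $F_{\sigma\delta}$ and has a $\mathbf{\Pi}^0_3$-complete class. On the ergodic elements, it is $F_\sigma$ but not $G_\delta$.
\item {\normalfont(Comparison)} Conjugacy in $[T_0]$ is not Borel reducible to its restriction to the ergodic elements. Isomorphism of ergodic transformations is Borel reducible to neither of these relations.
\item {\normalfont(Failure of rigidity)} Let $T$ be any ergodic measure-preserving automorphism of the same space, for instance a Bernoulli shift. The elements of $[T_0]$ which are isomorphic to $T$ and have the same orbits as $T_0$ form continuum many conjugacy classes, and conjugacy among them is not classifiable by countable structures.
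\end{enumerate}
\end{theorem}

\begin{proof}
By Dye's theorem, we may assume that $[T_0]=[R_0]$. The upper bounds in (a) are the case $\Gamma=\Z$ of Theorem \ref{thm:borel}. The lower bounds follow from Corollary \ref{cor:E3} and Theorem \ref{thm:facts}(ii).

The ergodic elements form a $G_\delta$ subset of $[T_0]$ and hence a Polish space. So the first assertion of (b) follows from (a), Corollary \ref{cor:E3} and Theorem \ref{thm:facts}(iii). The second holds because isomorphism of ergodic transformations is not Borel \cite{FRW}.

For (c), replace $T$ by an isomorphic copy whose orbits are the $R_0$-classes and combine Proposition \ref{prop:E2} with Theorem \ref{thm:facts}(i).
\end{proof}

\begin{remark}
We end with three comments on the scope of Theorem \ref{thm:main}.
\begin{enumerate}[(a)]
\item The theorem locates both conjugacy relations in the Borel hierarchy. It does not determine their exact degrees under Borel reducibility.
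\item The second assertion of (b) is due to Peng \cite{Peng}, who obtained it from an obstruction for Polish groups with a bi-invariant metric. Our argument gives it for the full group of every countable nonsingular equivalence relation.
\item An elementary obstruction in Thouvenot's question is the direction of time. If $\varphi x=T^{m(x)}x$ satisfied $\varphi T=T^{-1}\varphi$, then $m\circ T=m-2$, contradicting Poincar\'e recurrence. So $T$ and $T^{-1}$ are never conjugate in $[T]$. Part (c) shows that the answer remains negative when a transformation is identified with its inverse, since continuum many classes remain.
\end{enumerate}
\end{remark}

\end{document}
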